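\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Af}{\mathbf{A}_{\mathrm{f}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
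\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{On the Galois conjugates of a newform modulo a fixed prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a prime $p$ and a level $N>1$ prime to $p$. Consider two newforms on $\Gamma_0(N)$ with the same square-integrable local components at the primes dividing $N$, for instance two newforms of the same squarefree level with the same Atkin--Lehner signs. We show that they are joined by a chain of Galois conjugations and of congruences, up to twist, modulo the single prime $p$. The forms in the chain may be ramified at $p$, but they keep the same local types at $N$ up to conjugation. Thus reduction modulo $p$ provides no invariant of Galois orbits beyond the local ones, in line with the generalizations of Maeda's conjecture. We prove that such an invariant would split the trace formula into two pieces, each given by Jacobi forms, and that two such pieces cannot be orthogonal.
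\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Maeda's conjecture (\cite{HM97}) predicts that the cuspidal eigenforms of level one and given weight form a single orbit under $\Gal(\ol\QQ/\QQ)$. At higher level $N$, the local components at the primes dividing $N$ give invariants of Galois orbits. When $N$ is squarefree, these are the Atkin--Lehner signs. Computations of Tsaknias (\cite{Ts14}) suggest that the number of non-CM orbits stabilizes as the weight grows. Dieulefait, Pacetti, and Tsaknias (\cite{DPT21}) bound this number from below by counting local invariants, and they ask to what extent the bound is sharp. This is a question about the existence of further invariants, of a global nature.

The residual Galois representation $\ol\rho_f$ at a fixed prime $p$ is a natural candidate, as it sorts the newforms of level $Np^\infty$ and all weights into finitely many classes. It depends on the choice of a prime above $p$ in the coefficient field of $f$, but it is conceivable that some property of it does not. In this paper, we rule this out when the local components at $N$ are square-integrable.

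Little is known unconditionally about how far Galois conjugation moves a newform. Maeda's conjecture has been checked in a large range of weights (\cite{GM12}), and there are results that transfer it from one Hecke operator to others (\cite{CFW00}). The lower bound of \cite{DPT21} for the number of orbits has recently been studied for quadratic characters (\cite{BDDMM26}). Serre (\cite{Se97}) and Hida (\cite{Hi11}) show that coefficient fields have large degree, in the level aspect and along ordinary $p$-adic families respectively. Hida's argument, like ours, plays $p$-adic analyticity against the archimedean size of Hecke eigenvalues. However, a lower bound on the degree does not say which residual representations occur in an orbit. The results closest in form to ours are connectedness theorems. Mazur (\cite{Ma77}) proved that the spectrum of the Hecke algebra in weight two and prime level is connected, and Dieulefait and Pacetti (\cite{DP15}) study chains of congruences as a route to functoriality. In these works, the residue characteristic varies along the chain.

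In this article, the residue characteristic is prescribed in advance. Theorem \ref{thm:A} says that a Galois-invariant condition on newforms that is cut out by the $p$-adic Hecke algebra, and is insensitive to twisting, cannot separate two forms of level $N$ with the same local components. We make no assumption on $p$, other than $p\nmid N$, and none on the residual representations.

The proof studies the trace of $T_m$ on the forms satisfying such a condition. As a function of the weight and of the type at $p$, this trace is given by a $p$-adic measure. Galois invariance makes its values rational, and an argument in the style of Borel, Dwork, and Bertrandias (\cite{Dw60}, \cite[Chapter 5]{Am75}) shows that the measure is supported on finitely many integers. The forms in question then obey an Eichler--Selberg trace formula of their own. Its coefficients turn out to be those of a Jacobi form, as is the case for the class numbers in the usual trace formula (see \cite{Za77}, \cite{EZ85}). With this information, we can compute asymptotically the Petersson product of the sum of the forms that satisfy the condition with the sum of those that do not. The product is zero, and this forces one of the two sums to be empty.

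We deduce a statement about congruences in theorem \ref{thm:B}. Any two newforms of level $N$ with the same local components are connected by Galois conjugations and congruences modulo $p$, up to twist. Moreover, for any non-trivial division of their residual representations into two sets stable under twisting, there are infinitely many newforms of bounded level that have a reduction in each set.

We do not prove Maeda's conjecture in any level, and we obtain no upper bound on the number of orbits in a given weight. The newforms that provide the links have level dividing $Np^r$ and may have a character of $p$-power conductor. We give no bound on $r$. Finally, the proof uses a definite quaternion algebra and the rigidity of square-integrable representations, so it covers neither level one nor ramified principal series components at $N$.

\section*{Notation and conventions}\addcontentsline{toc}{section}{Notation and conventions}

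We fix a prime $p$, view $\ol\QQ$ inside $\CC$, and fix an embedding of $\ol\QQ$ into $\ol\QQ_p\subseteq\CC_p$. We write $|\cdot|_p$ for the $p$-adic absolute value, $\ol\chi_p$ for the mod $p$ cyclotomic character, and $e(x)=\exp(2\pi ix)$.

Newforms are cuspidal, normalized, of weight at least $2$, and of any level and character. For a newform $f$ of weight $k$, we put $\lambda_f(m)=a_m(f)/m^{(k-1)/2}$. We let $\pi_{f,q}$ be the local component at $q$ of the associated unitary automorphic representation, and $\ol\rho_f$ the semisimple mod $p$ Galois representation determined by our embedding. The conjugate of $f$ by $\tau\in\Gal(\ol\QQ/\QQ)$ is $f^\tau$. We put $\deg(m)=\sum_{d\mid m}d$.

The polynomials $P_k(t,n)$, for $k\geq2$, are defined by $\sum_kP_k(t,n)X^{k-2}=(1-tX+nX^2)^{-1}$. So $P_k$ has integer coefficients, is monic of degree $k-2$ in $t$, and satisfies
\begin{equation}\label{eqn:P}\tag{P}
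P_{k+2}+nP_k=tP_{k+1},\qquad P_k(2\sqrt n\cos\theta,n)=n^{(k-2)/2}\,\frac{\sin((k-1)\theta)}{\sin\theta}.
\end{equation}
A \emph{test function} is a locally constant, compactly supported function, with values in $\ol\QQ$ unless we say otherwise. A \emph{measure} on a profinite set is a bounded linear form on its continuous $\CC_p$-valued functions.

\section{Galois invariants of newforms}

In this section, we introduce the families of newforms we work with and realize them on a definite quaternion algebra. We then make precise the kind of invariant that we wish to exclude.

\subsection{Local components, and two families of newforms}

Fix a finite, non-empty set $S$ of primes not containing $p$. For each $q\in S$, fix an irreducible square-integrable representation $\sigma_q$ of $\GL_2(\QQ_q)$ with trivial central character. Let $N$ be the product of their conductors.

\begin{definition}\label{def:families}\mbox{}
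\begin{enumerate}
\item Let $\cN$ be the set of newforms $f$ of level $N$ and trivial character such that $\pi_{f,q}\cong\sigma_q$ for all $q\in S$. Let $\cN_k$ be the subset of forms of weight $k$.
\item Let $\cF$ be the set of all Galois conjugates of the newforms $f$, of level $N$ times a power of $p$, such that $\pi_{f,q}$ is an unramified twist of $\sigma_q$ for all $q\in S$.
\end{enumerate}
\end{definition}

If each $\sigma_q$ is an unramified twist of the Steinberg representation, then $\cN$ is the set of newforms of squarefree level $N$ with a given system of Atkin--Lehner signs. In general, a member of $\cF$ whose level is prime to $p$ has level $N$ and trivial character, hence even weight.

\subsection{Passage to a quaternion algebra}

Choose $q_0\in S$. Let $B$ be the quaternion algebra over $\QQ$ ramified exactly at $q_0$ and $\infty$, let $R$ be a maximal order, and let $G=B^\times$. We identify $R_\ell$ with $M_2(\ZZ_\ell)$ for $\ell\neq q_0$, and we give each $R_\ell^\times$ volume $1$. A subscript $S$ denotes a product over the primes in $S$.

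A splitting of $B$ over $\ol\QQ$ makes $G(\QQ)$ act on $V_k=\Sym^{k-2}\ol\QQ^2$. Let $\cA_k$ be the space of smooth functions $F:G(\Af)\to V_k$ with $F(\gamma g)=\gamma F(g)$ for $\gamma\in G(\QQ)$. By the Jacquet--Langlands correspondence (\cite{JL70}), the representation $\cA_k$ of $G(\Af)$ is the direct sum, with multiplicity one, of the following irreducible representations:
\begin{itemize}
\item one representation $\Pi_f$ for each newform $f$ of weight $k$ with $\pi_{f,q_0}$ square-integrable;
\item if $k=2$, the characters $\eta\circ\nrd$, where $\eta$ is a Dirichlet character.
\end{itemize}
The twist $\Pi_f\otimes|\nrd|^{(k-2)/2}$ is unitary, and its local components are the $\pi_{f,\ell}$, transferred to $G(\QQ_{q_0})$ when $\ell=q_0$.

For $m$ prime to $N$, let $T_m$ be the characteristic function of the set of elements of $\prod_{\ell\notin S}M_2(\ZZ_\ell)$ whose determinant is $m$ times a unit. It acts by $a_m(f)$ on the spherical vectors of $\Pi_f$, and by $\eta(m)\deg(m)$ on those of $\eta\circ\nrd$. We let $\cX$ be the set of irreducible constituents of the $\cA_k$, for $k\geq2$, that are unramified outside $Np$, and $\cX_k$ the subset of those occurring in $\cA_k$.

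The group $G(\QQ)$ is discrete and cocompact in $G(\Af)$. So if $\phi$ is a test function on $G(\Af)$ invariant under conjugation by a compact open subgroup $U$, the trace formula reads
\begin{equation}\label{eqn:trace}
\tr(\phi\mid\cA_k)=\sum_{x\in G(\QQ)\backslash G(\Af)/U}\frac{\vol(U)}{\#(G(\QQ)\cap xUx^{-1})}\sum_{\gamma\in G(\QQ)}\phi(x^{-1}\gamma x)\,P_k(\tr\gamma,\nrd\gamma).
\end{equation}
Both sums are finite. We say that $\phi$ has \emph{norm $n$}, for a positive integer $n$, if it is supported on the elements of $R\otimes\widehat\ZZ$ with reduced norm in $n\widehat\ZZ^\times$. We use the same term for test functions on $G_S$, with $n$ a product of powers of primes in $S$.

\begin{lemma}\label{lem:traces}
Let $\phi$ be a test function of norm $n$ on $G(\Af)$, bi-invariant under a compact open subgroup $U$.
\begin{enumerate}
\item For $\tau\in\Gal(\ol\QQ/\QQ)$, we have $\tr\Pi_{f^\tau}(\tau\circ\phi)=\tau(\tr\Pi_f(\phi))$. The same holds for the components at $S$.
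\item If $\phi$ is $\QQ$-valued, there is an integer $D\geq1$ such that $D\tr\Pi(\phi)$ is an algebraic integer for every constituent $\Pi$ of every $\cA_k$.
\item At most $O_U(k)$ constituents $\Pi$ of $\cA_k$ have $\tr\Pi(\phi)\neq0$, and each of them satisfies $|\tr\Pi(\phi)|\ll_U\|\phi\|_{L^1}\,n^{(k-2)/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The conjugate of $V_k$ by $\tau$ is isomorphic to $V_k$, so the conjugate of $\Pi_f$ is again a constituent of $\cA_k$. Its Hecke eigenvalues identify it as $\Pi_{f^\tau}$. This proves (a).

For (b), we may shrink $U$ so that it lies in $(R\otimes\widehat\ZZ)^\times$. Let $L$ be a number field splitting $B$, and let $\Lambda\subseteq\Sym^{k-2}L^2$ be a lattice stable under $R$. Consider the $U$-invariant $F\in\cA_k$ such that $F(x)\in\Sym^{k-2}L^2\cap x(\Lambda\otimes\widehat\ZZ)$ for all $x$. They form a lattice in $\cA_k^U$, and it is preserved by the double coset operators $[UgU]$ with $g\in R\otimes\widehat\ZZ$. The eigenvalues of these operators are thus algebraic integers. The function $\phi$ acts as a rational linear combination of them, with coefficients independent of $k$.

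For (c), note that $\dim\cA_k^U\ll_Uk$, that $\dim\Pi^U\ll_U1$ by uniform admissibility, and that $\Pi\otimes|\nrd|^{(k-2)/2}$ is unitary.
\end{proof}

We call a test function $\phi_S$ on $G_S$ \emph{adapted} if it is $\QQ$-valued, has a norm, and satisfies $\tr\Pi_{f,S}(\phi_S)=0$ whenever $\Pi_f\in\cX$ and $f\notin\cF$.

\begin{lemma}\label{lem:detect}
There are finitely many adapted test functions $\phi_i$, of norms $n_i$, and constants $c_i\in\ol\QQ$, such that for every $f\in\cF$ of level $N$ and weight $k$,
\[
\sum_ic_i\,n_i^{1-k/2}\tr\Pi_{f,S}(\phi_i)=\begin{cases}1,&f\in\cN,\\0,&f\notin\cN.\end{cases}
\]
\end{lemma}
\begin{proof}
For $q\in S$, view $\sigma_q$ as a representation of $G(\QQ_q)/\QQ_q^\times$. It has a pseudo-coefficient $\psi_q$. This is a test function whose trace is $1$ on $\sigma_q$, and $0$ on every other irreducible unitary representation (assumed infinite-dimensional if $q\neq q_0$). Indeed, one takes a multiple of a matrix coefficient if $q=q_0$ or $\sigma_q$ is supercuspidal. Otherwise, one takes a twist of the negative of Kottwitz's Euler--Poincar\'e function (\cite[\S2]{Kot88}).

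Let $\phi_{q,j}$ be the pullback of $\psi_q$ to $G(\QQ_q)$, restricted to the elements whose reduced norm has valuation $j$. It has compact support. Fix $A$ so large that the supports of $\phi_{q,2A}$ and $\phi_{q,2A+1}$ lie in $R_q$.

Let $\pi$ be an irreducible unitary representation of $G(\QQ_q)$, infinite-dimensional if $q\neq q_0$. If its central character is ramified, then $\tr\pi(\phi_{q,j})=0$. If not, $\pi$ is an unramified twist of some $\pi_0$ with trivial central character, and $\tr\pi(\phi_{q,j})$ is a multiple of $\tr\pi_0(\phi_{q,j})$. For the quotient Haar measure, the two numbers
\[
\tr\pi_0(\phi_{q,2A})\pm\tr\pi_0(\phi_{q,2A+1})
\]
are the traces of $\psi_q$ on $\pi_0$ and on its unramified quadratic twist. So $\phi_{q,2A}$ and $\phi_{q,2A+1}$ both have trace zero on $\pi$, unless $\pi$ is an unramified twist of $\sigma_q$.

For $n=\prod q^{j_q}$ with $j_q\in\{2A,2A+1\}$, put $\phi_{(n)}=\bigotimes_q\phi_{q,j_q}$. Then $\sum_nn^{1-k/2}\tr\Pi_{f,S}(\phi_{(n)})$ takes the values required in the lemma. It remains to make these functions rational. Let $E$ be a number field containing their values. Each $\phi_{(n)}$ is an $E$-linear combination of functions $\Tr_{E/\QQ}(x\phi_{(n)})$ with $x\in E$. These are $\QQ$-valued of norm $n$, and they are linear combinations of the $\tau\circ\phi_{(n)}$. They are therefore adapted, by lemma \ref{lem:traces}(a).
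\end{proof}

\subsection{Invariants of \texorpdfstring{$p$}{p}-adic origin}\label{sec:conditions}

Let $\cH$ be the $\ol\QQ_p$-valued spherical Hecke algebra at the primes not dividing $Np$. An element $h\in\cH$ acts on the spherical vectors of $\Pi\in\cX$ by a scalar $\Pi(h)$. For a finite order character $\psi$ of $\Zp^\times$, let $\widetilde\psi$ be its pullback to $\Af^\times=\QQ_{>0}\times\widehat\ZZ^\times$.

We consider functions $\eps:\cX\to\{0,1\}$, and we write $\eps(f)$ for $\eps(\Pi_f)$. We impose three conditions on them.
\begin{itemize}
\item[(An)] There is a constant $C$ with the following property. For every finite subset $\cY\subseteq\cX$, some $h\in\cH$ with $\sup_g|h(g)|_p\leq C$ satisfies $\Pi(h)=\eps(\Pi)$ for all $\Pi\in\cY$.
\item[(Tw)] For all $\Pi\in\cX$ and all $\psi$, we have $\eps(\Pi\otimes\widetilde\psi\circ\nrd)=\eps(\Pi)$.
\item[(Gal)] For each $r\geq0$, all but finitely many $f\in\cF$ of level dividing $Np^r$ satisfy $\eps(f^\tau)=\eps(f)$ for all $\tau\in\Gal(\ol\QQ/\QQ)$.
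\end{itemize}
If $\eps$ satisfies these conditions, then so does $1-\eps$.

The first two conditions hold for any property of the residual representation that is stable under twisting. To state this, put $\ol\rho_\Pi=\ol\rho_f$ if $\Pi=\Pi_f$, and $\ol\rho_\Pi=\ol\eta\oplus\ol\eta\,\ol\chi_p$ if $\Pi=\eta\circ\nrd$.

\begin{lemma}\label{lem:residual}
Let $\cR$ be a set of isomorphism classes of semisimple representations $\Gal(\ol\QQ/\QQ)\to\GL_2(\ol{\mathbf F}_p)$, stable under twisting by $\ol\chi_p$. Define $\eps(\Pi)=1$ if $\ol\rho_\Pi\in\cR$, and $\eps(\Pi)=0$ otherwise. Then $\eps$ satisfies \textup{(An)} and \textup{(Tw)}.
\end{lemma}
\begin{proof}
A Dirichlet character of $p$-power conductor reduces to a power of $\ol\chi_p$, which gives (Tw).

For (An), we work in the subring $\cH^\circ$ of $\ol\ZZ_p$-valued functions in $\cH$. Let $\Pi,\Pi'\in\cY$ with $\eps(\Pi)=1$ and $\eps(\Pi')=0$. Their residual representations have different characteristic polynomials at some Frobenius element away from $Np$. Hence there is an $h\in\cH^\circ$ such that $\Pi(h)-\Pi'(h)$ is a unit. The element $(h-\Pi'(h))/(\Pi(h)-\Pi'(h))$ of $\cH^\circ$ takes the value $1$ at $\Pi$ and $0$ at $\Pi'$. Let $h_\Pi$ be the product of these elements over all such $\Pi'$. Then $1-\prod_\Pi(1-h_\Pi)$ lies in $\cH^\circ$ and agrees with $\eps$ on $\cY$.
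\end{proof}

\begin{remark}
Let $\mathbf T$ be the closure of the image of the $\Zp$-valued Hecke algebra in $\prod_{\Pi\in\cX}\ol\ZZ_p$. Every idempotent of $\mathbf T[1/p]$ satisfies (An), because the image of the Hecke algebra in a finite product is finite over $\Zp$, hence closed. So (An) also allows conditions defined by open and closed subsets of the generic fibre of $\mathbf T$.
\end{remark}

\section{Input from \texorpdfstring{$p$}{p}-adic analysis and Jacobi forms}

Throughout this section, we fix a function $\eps$ satisfying (An), (Tw), and (Gal), and an adapted test function $\phi_S$ of norm $n_0$. For $m$ prime to $N$, put
\[
\Theta_k(m)=\sum_{\Pi\in\cX_k}\eps(\Pi)\tr\Pi(\phi_S\otimes T_m).
\]
We show that these partial traces obey a formula of the same shape as \eqref{eqn:trace}.

\subsection{The measure attached to a partial trace}

Fix $m$. Put $n=n_0m$ and $\phi=\phi_S\otimes T_m$, so that $\phi$ has norm $n$. For a locally constant function $\xi:\Zp^2\to\ol\QQ$, define
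\[
\phi_\xi(g)=\phi(g)\,\xi(\tr g_p,\det g_p),\qquad\Theta_k[\xi]=\sum_{\Pi\in\cX_k}\eps(\Pi)\tr\Pi(\phi_\xi).
\]
The sum is finite. We regard functions on $\Zp$ as functions of the first variable. The idea of reading the trace formula as a $p$-adic function of the weight goes back to Koike (\cite{Koi75}). We need it in the following form.

\begin{proposition}\label{prop:measure}
There is a measure $\mu$ on $\Zp$ such that, for all $k\geq2$ and all locally constant $\xi:\Zp\to\ol\QQ$,
\[
\Theta_k[\xi]=\int_{\Zp}\xi(t)P_k(t,n)\,d\mu(t).
\]
\end{proposition}
\begin{proof}
Let $\xi_2,\dots,\xi_K$ be locally constant functions on $\Zp^2$. Only finitely many $\Pi$ contribute to the $\Theta_k[\xi_k]$. Choose $h$ as in (An) for the finite set of all $\Pi\in\cX_k$, $2\leq k\leq K$, with $\tr\Pi(\phi_{\xi_k})\neq0$. Then $\Theta_k[\xi_k]=\tr(h*\phi_{\xi_k}\mid\cA_k)$.

The function $h*\phi_{\xi_k}$ is the product of $h*\phi$ and $\xi_k(\tr g_p,\det g_p)$. It is invariant under conjugation by a group $U=U_S\times\prod_{\ell\notin S}\GL_2(\ZZ_\ell)$ that depends only on $\phi_S$. The values of $h*\phi$ are $p$-adically bounded in terms of $C$ and $\phi_S$. Applying \eqref{eqn:trace} and summing over $k$, we obtain
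\begin{equation}\label{eqn:bounded}
\Bigl|\sum_k\Theta_k[\xi_k]\Bigr|_p\leq C'\sup_{(t,y)\in\Zp^2}\Bigl|\sum_k\xi_k(t,y)P_k(t,y)\Bigr|_p,
\end{equation}
with $C'$ independent of $K$ and of the $\xi_k$.

As $P_2=1$, the map $\xi\mapsto\Theta_2[\xi]$ extends to a measure $\mu$ on $\Zp^2$. If a locally constant function $\xi'$ is uniformly close to $\xi P_k$, then $\Theta_2[\xi']$ is close to $\Theta_k[\xi]$, again by \eqref{eqn:bounded}. Hence $\Theta_k[\xi]=\int\xi P_k\,d\mu$.

It remains to see that $\mu$ is supported on $\Zp\times\{n\}$. It is supported on $\Zp\times n\Zp^\times$, since $\phi$ has norm $n$. For $g$ in the support of $\phi$, we have $\widetilde\psi(\nrd g)=\psi(\det(g_p)/n)$. Twisting by $\widetilde\psi\circ\nrd$ permutes $\cX_2$ and, by (Tw), preserves $\eps$. Therefore $\psi(y/n)\mu=\mu$ for every $\psi$. Averaging over all $\psi$ of conductor dividing $p^r$ shows that $\mu$ is supported where $y/n\equiv1\pmod{p^r}$. This holds for all $r$.
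\end{proof}

\subsection{A trace formula for the partial trace}

We now bring in (Gal). The method is that of the rationality criteria of Borel, Dwork, and Bertrandias, and we give the argument in full.

\begin{proposition}\label{prop:finite}
There are rational numbers $c(t,m)$, with $c(-t,m)=c(t,m)$, such that for all $k\geq2$
\begin{equation}\label{eqn:partial}
\Theta_k(m)=\sum_{t\in\ZZ,\ t^2\leq4n_0m}c(t,m)P_k(t,n_0m).
\end{equation}
\end{proposition}
\begin{proof}
For a disc $\Delta=a+p^r\Zp$ with $a\in\ZZ$, put $s_k=\Theta_k[1_\Delta]=\int_\Delta P_k(t,n)\,d\mu$. When $k\geq3$, only forms in $\cF$ contribute to $s_k$, since $\phi_S$ is adapted. Their levels are bounded in terms of $\Delta$ and $m$. So (Gal) and lemma \ref{lem:traces} give integers $k_0$ and $D$ such that
\begin{equation}\label{eqn:integral}
Ds_k\in\ZZ\quad\text{and}\quad|s_k|\ll k\,n^{k/2}\qquad\text{for }k\geq k_0.
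\end{equation}
Let $X$ be the shift operator on sequences, $(Xs)_k=s_{k+1}$. By \eqref{eqn:P}, for any $a_1,\dots,a_i\in\CC_p$,
\begin{equation}\label{eqn:shift}
\Bigl(\prod_{j=1}^i(X^2-a_jX+n)\,s\Bigr)_k=\int_\Delta\prod_{j=1}^i(t-a_j)\;P_{k+i}(t,n)\,d\mu.
\end{equation}

Suppose first that $p^r>n$. We claim that $s$ eventually satisfies a linear recurrence. Let $\mathcal L$ be the linear form on $\QQ[X]$ with $\mathcal L(X^j)=s_{k_0+j}$, and let $H_J=\det(\mathcal L(X^{i+j}))_{0\leq i,j<J}$. The polynomial $E_i=X^{i-2\lfloor i/2\rfloor}(X^2-aX+n)^{\lfloor i/2\rfloor}$ is monic of degree $i$, so $H_J=\det(\mathcal L(E_iE_j))$. By \eqref{eqn:shift}, we have $|\mathcal L(E_iE_j)|_p\ll p^{-r(\lfloor i/2\rfloor+\lfloor j/2\rfloor)}$. Hence
\[
|H_J|_p\leq p^{-rJ^2/2+O(J)}.
\]
On the other hand, \eqref{eqn:integral} shows that $D^JH_J$ is an integer of absolute value at most $n^{J^2/2}\exp(O(J\log J))$. As $p^r>n$, we get $H_J=0$ for all large $J$. By Kronecker's criterion, there are non-zero algebraic numbers $u_1,\dots,u_d$ such that the sequence $\prod_j(X-u_j)\,s$ is eventually zero. This is the claim.

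Put $Q(t)=\prod_j(t-u_j-n/u_j)$, and let $\mu'$ be the restriction of $Q\mu$ to $\Delta$. Since
\[
X^2-(u_j+n/u_j)X+n=(X-u_j)(X-n/u_j),
\]
equation \eqref{eqn:shift} shows that $s'_k=\int P_k\,d\mu'$ vanishes for large $k$. Suppose $s'$ is not identically zero, and let $K$ be the largest index with $s'_K\neq0$. Applying \eqref{eqn:shift} to $\mu'$, with all $a_j=a$, gives
\[
n^is'_K=\int(t-a)^iP_{K+i}\,d\mu'\qquad\text{for all }i\geq0.
\]
The right side has $p$-adic absolute value $O(p^{-ri})$, whereas $|n|_p>p^{-r}$. This is a contradiction. So $\mu'$ kills all polynomials, and is zero. The restriction of $\mu$ to $\Delta$ is thus supported on the zeroes of $Q$. Covering $\Zp$ by finitely many such discs, we see that $\mu$ is a finite sum of point masses.

Let $t_0$ be a point of mass $c\neq0$, and now take for $\Delta$ a disc that contains $t_0$ and no other point of the support. Then $s_k=cP_k(t_0,n)$ satisfies \eqref{eqn:integral}. No two consecutive terms of this sequence vanish, and $s_{k+2}+ns_k=t_0s_{k+1}$. So $t_0$ and $c$ are rational. The $s_k$ have bounded denominators and $P_k$ is monic of degree $k-2$, so $t_0\in\ZZ$. If $t_0^2>4n$, then $|s_k|$ would grow like $|u|^k$, where $u$ is the larger root of $X^2-t_0X+n$. As $|u|>\sqrt n$, this is excluded by \eqref{eqn:integral}. Proposition \ref{prop:measure} with $\xi=1$ now gives \eqref{eqn:partial}.

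Finally, only forms in $\cF$ of level prime to $p$, and characters, contribute to $\Theta_k(m)$. So $\Theta_k(m)=0$ for odd $k$. The $P_k$ with $k$ odd span the odd polynomials in $t$, whence $c(-t,m)=c(t,m)$.
\end{proof}

\subsection{The associated Jacobi form}

We set $c(t,m)=0$ for all pairs of integers $(t,m)$ for which it has not been defined. So far the different $m$ are unrelated. They are tied together by modularity.

\begin{proposition}\label{prop:jacobi}
The numbers $c(t,m)$ with $t^2=4n_0m$ are bounded.
\end{proposition}
\begin{proof}
Consider the series $G_k(z)=\sum_{(m,N)=1}\Theta_k(m)e(mz)$. It is a linear combination of series $\sum_{(m,N)=1}a_m(f)e(mz)$, with $f$ of weight $k$ and level $N$, and, if $k=2$, of finitely many series $\sum_{(m,N)=1}\eta(m)\deg(m)e(mz)$. The latter are holomorphic Eisenstein series of weight $2$, since $N>1$. So there is an $M$, independent of $k$, such that $G_k$ is a modular form of weight $k$ on $\Gamma_1(M)$.

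The Cohen--Kuznetsov series
\[
\widetilde G_k(z,X)=\sum_{j\geq0}\frac{G_k^{(j)}(z)\,X^j}{j!\,(j+k-1)!}
\]
then satisfies, for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_1(M)$,
\begin{equation}\label{eqn:CK}
\widetilde G_k\Bigl(\gamma z,\frac X{(cz+d)^2}\Bigr)=(cz+d)^k\exp\Bigl(\frac{cX}{cz+d}\Bigr)\widetilde G_k(z,X)
\end{equation}
(see \cite[\S5.2]{Za08} or \cite[\S3]{EZ85}). Gegenbauer's expansion of the exponential is
\[
\exp(tx)=\sum_{k\geq2}(k-1)P_k(t,n)\,x^{k-2}\sum_{j\geq0}\frac{(nx^2)^j}{j!\,(j+k-1)!}.
\]
Taking $x=2\pi iw$ and using \eqref{eqn:partial}, we find
\[
\Phi(z,w):=\sum_m\sum_tc(t,m)e(mz+tw)=\sum_{k\geq2}(k-1)(2\pi iw)^{k-2}\,\widetilde G_k(z,2\pi in_0w^2).
\]
By lemma \ref{lem:traces}(c), $\Theta_k(m)\ll k\deg(m)(n_0m)^{(k-2)/2}$, uniformly in $k$ and $m$. So the terms on the right that multiply $e(mz)$ have total absolute value $O(\deg(m)\exp(C''\sqrt m\,|w|))$ for some constant $C''$. This justifies the rearrangement, and shows that $\Phi$ is holomorphic for $z$ in the upper half-plane and $w\in\CC$.

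Equation \eqref{eqn:CK}, for $\gamma=\left(\begin{smallmatrix}1&0\\M&1\end{smallmatrix}\right)$, gives
\[
\Phi\Bigl(\gamma z,\frac w{Mz+1}\Bigr)=(Mz+1)^2\,e\Bigl(\frac{n_0Mw^2}{Mz+1}\Bigr)\Phi(z,w).
\]
Because $t$ runs over integers, $\Phi$ has period $1$ in its second variable. So the left side is unchanged when $w$ is replaced by $w+Mz+1$. It follows that
\[
\Phi(z,w+Mz)=e(-n_0M^2z-2n_0Mw)\,\Phi(z,w).
\]
In terms of coefficients, this says that $c(t,m)=c(t+2n_0M,\ m+tM+n_0M^2)$. The substitution preserves $4n_0m-t^2$. Hence, when $t^2=4n_0m$, the number $c(t,m)$ depends only on $t$ modulo $2n_0M$.
\end{proof}

\section{Calculating a Petersson product}

Until the proof of theorem \ref{thm:A} is complete, $\eps$ is a function satisfying (An), (Tw), and (Gal). Implied constants may depend on $\eps$ and the $\sigma_q$. For $m$ prime to $N$, put
\[
F_k=\sum_{f\in\cN_k}\eps(f)\,f,\qquad b_k(m)=\sum_{f\in\cN_k}\eps(f)\,\lambda_f(m).
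\]
A prime will mark the corresponding objects for $1-\eps$. We normalize the Petersson product on $S_k(\Gamma_0(N))$, and define a cutoff function $\mathcal Q_k$, by
\[
\langle F,F'\rangle=\frac{(4\pi)^{k-1}}{\Gamma(k-1)}\int_{\Gamma_0(N)\backslash\mathbf H}F\,\ol{F'}\,y^{k-2}\,dx\,dy,\qquad
\mathcal Q_k(v)=\frac1{\Gamma(k-1)}\int_v^\infty u^{k-2}\exp(-u)\,du.
\]
Distinct newforms are orthogonal, so $\langle F_k,F_k'\rangle=0$. We will compute this product in a second way.

\subsection{Estimates for the Fourier coefficients}

\begin{proposition}\label{prop:coeffs}
There are numbers $\beta(m)$ and $r_k(m)$, for $m$ prime to $N$ and $k\geq2$, with the following properties.
\begin{enumerate}
\item For even $k\geq4$, we have $b_k(m)=(k-1)\beta(m)+r_k(m)$. For $k=2$, the difference between the two sides is, as a function of $m$, a linear combination of the functions $\eta(m)\deg(m)/\sqrt m$.
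\item We have $\beta(m)\ll m^{-1/2}$, and $\beta(m)=0$ unless $m$ is a square.
\item For fixed $m$, the function $k\mapsto r_k(m)$ is a finite linear combination of functions $\sin((k-1)\theta)$ with $0<\theta<\pi$. It vanishes for odd $k$.
\item We have $\displaystyle\sum_{K<k\leq2K}\ \sum_{m\leq2NK}|r_k(m)|^2\ll K^{21/8}$.
\end{enumerate}
\end{proposition}
\begin{proof}
These properties are stable under linear combinations. By lemma \ref{lem:detect}, it is thus enough to prove them with $b_k(m)$ replaced by $\sum_f\eps(f)w_f\lambda_f(m)$. Here $f$ runs over the forms in $\cF$ of level $N$ and weight $k$, and $w_f=n_0^{1-k/2}\tr\Pi_{f,S}(\phi_S)$ for an adapted $\phi_S$ of norm $n_0$. The $w_f$ are bounded, by lemma \ref{lem:traces}(c).

Up to the contribution of the characters when $k=2$, we now have $b_k(m)=n_0^{1-k/2}m^{(1-k)/2}\Theta_k(m)$. Put $n=n_0m$, and write $t=2\sqrt n\cos\theta_t$ with $0\leq\theta_t\leq\pi$. By \eqref{eqn:P} and \eqref{eqn:partial}, part (a) holds with
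\[
\beta(m)=\frac1{\sqrt m}\sum_{t^2=4n}c(t,m),\qquad r_k(m)=\sum_{t^2<4n}\frac{c(t,m)}{\sqrt m\,\sin\theta_t}\,\sin((k-1)\theta_t).
\]
As $m$ is prime to $n_0$, the first sum is empty unless $m$ is a square. So (b) follows from proposition \ref{prop:jacobi}. Part (c) follows from $c(-t,m)=c(t,m)$.

To prove (d), we bound the coefficients of $r_k(m)$ using weights of size $\sqrt m$, and then apply the bound to weights of size $m$. We use the following consequence of the Montgomery--Vaughan inequality (\cite{MV74}). If the real numbers $\vartheta_j$ are $\delta$-separated modulo $2\pi$, and $I$ is a set of $K$ consecutive integers, then
\[
\sum_{k\in I}\Bigl|\sum_jx_j\exp(ik\vartheta_j)\Bigr|^2=(K+O(1/\delta))\sum_j|x_j|^2.
\]
For distinct integers $t,t'$ with $t^2,t'^2<4n$, we have $|\theta_t-\theta_{t'}|\geq1/(2\sqrt n)$ and $\sin\theta_t\geq1/(2\sqrt n)$. So the angles $\pm\theta_t$ are $1/(2\sqrt n)$-separated modulo $2\pi$. Thus there are numbers $\mathcal E(m)\geq0$ such that, for all $K\geq1$,
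\begin{equation}\label{eqn:parseval}
\sum_{K<k\leq2K}|r_k(m)|^2=(K+O(\sqrt m))\,\mathcal E(m).
\end{equation}

Next, let $F=\sum_{m\geq1}b(m)m^{(k-1)/2}e(mz)$ be any form in $S_k(\Gamma_0(N))$, with $k\geq4$. The strip $0\leq x<1$, $y>Y$ meets each $\Gamma_0(N)$-orbit in $O(1+1/Y)$ points (\cite[Lemma 2.10]{Iw02}). Parseval's identity on this strip gives $\sum_m|b(m)|^2\mathcal Q_k(4\pi mY)\ll(1+1/Y)\langle F,F\rangle$. Take $Y=(k-2)/(4\pi X)$. Since $\mathcal Q_k(v)\geq1/2$ for $v\leq k-2$, we get
\[
\sum_{m\leq X}|b(m)|^2\ll(1+X/k)\,\langle F,F\rangle.
\]
We apply this to $F=\sum_f\eps(f)w_ff$. By the Rankin--Selberg formula and Deligne's bound, a newform of level $N$ and weight $k$ satisfies $\langle f,f\rangle\ll_{N,\delta}k^{1+\delta}$ for every $\delta>0$. There are $O(k)$ such forms and they are orthogonal, so $\langle F,F\rangle\ll k^{9/4}$. Also $\sum_m|\beta(m)|^2<\infty$, by (b). Therefore
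\[
\sum_{m\leq X}|r_k(m)|^2\ll(1+X/k)\,k^{9/4}\qquad\text{for }k\geq3.
\]

Insert this in \eqref{eqn:parseval}, with $K$ a sufficiently large constant multiple of $\sqrt X$. The result is $\sum_{m\leq X}\mathcal E(m)\ll X^{13/8}$. Now use \eqref{eqn:parseval} again, for arbitrary $K$, together with this bound for $X=2NK$. This gives (d).
\end{proof}

By (a) and (c), $\beta(m)$ is the limit of $b_k(m)/(k-1)$ over even $k$. In particular, it is real.

\subsection{The contribution of the cusps}

\begin{proposition}\label{prop:orthogonal}
We have $\sum_{(m,N)=1}\beta(m)\beta'(m)=0$.
\end{proposition}

The proof needs the Fourier expansions of $F_k$ at all cusps. Since the forms in $\cN$ share their local components at $N$, these expansions are determined by the $b_k(m)$. For a positive $\alpha\in N^{-1}\ZZ$, write $\alpha=\alpha_S\,\alpha_0$, where $\alpha_0$ is a positive integer prime to $N$ and $\alpha_S$ is a product of integral powers of primes in $S$.

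\begin{lemma}\label{lem:cusps}
For $\gamma\in\SL_2(\ZZ)$, there are numbers $W_\gamma(\alpha)$ such that, for all $k$ and all $f\in\cN_k$,
\[
f|_k\gamma=\sum_{0<\alpha\in N^{-1}\ZZ}W_\gamma(\alpha)\,\lambda_f(\alpha_0)\,\alpha^{(k-1)/2}e(\alpha z).
\]
The sum $\omega(\alpha)=\sum_{\gamma\in\Gamma_0(N)\backslash\SL_2(\ZZ)}|W_\gamma(\alpha)|^2$ depends only on $\alpha_S$, and $C_0=\sum_{\alpha=\alpha_S}\omega(\alpha)$ is finite and positive.
\end{lemma}
\begin{proof}
Let $W$ be the new vector in the Whittaker model of $\bigotimes_{q\in S}\sigma_q$, normalized by $W(1)=1$ (\cite{Ca73}). The global Whittaker function of $f$ is the product of $W$, of the spherical Whittaker functions at the primes outside $S$, and of the lowest weight vector at infinity. At $\operatorname{diag}(\alpha,1)$, the spherical functions contribute $\lambda_f(\alpha_0)\alpha_0^{-1/2}$, and the archimedean one contributes $\alpha^{k/2}e(\alpha z)$. This gives the expansion, with
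\[
W_\gamma(\alpha)=\alpha_S^{1/2}\,W(\operatorname{diag}(\alpha,1)\gamma^{-1}).
\]
The elements $\gamma^{-1}$ represent the cosets of $\GL_2(\ZZ_S)$ modulo the subgroup $K_0(N)$, which fixes $W$. Left multiplication by $\operatorname{diag}(\alpha_0,1)$ permutes these cosets, so $\omega(\alpha)=\omega(\alpha_S)$.

Functions in the Kirillov model of a square-integrable representation of $\GL_2(\QQ_q)$ with trivial central character are $O(|y|_q)$ (\cite[\S\S2--3]{JL70}). Hence $\omega(\alpha)\ll1/\alpha_S$, and $C_0$ is finite. It is positive because $W_1(1)=1$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:orthogonal}]
By proposition \ref{prop:coeffs}(d), there is an infinite sequence of even weights $k$ for which
\begin{equation}\label{eqn:goodk}
\sum_{m\leq Nk}\bigl(|r_k(m)|^2+|r'_k(m)|^2\bigr)\ll k^{13/8}.
\end{equation}
All limits below are taken along this sequence. For $Y\geq\sqrt3/2$, put
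\[
I_Y(F,F')=\frac{(4\pi)^{k-1}}{\Gamma(k-1)}\int_Y^\infty\!\int_{-1/2}^{1/2}\ \sum_{\gamma\in\Gamma_0(N)\backslash\SL_2(\ZZ)}(F|_k\gamma)\,\ol{(F'|_k\gamma)}\ y^{k-2}\,dx\,dy.
\]
The integrand has period $1$ in $x$, so we may instead average over $0\leq x\leq N$. Lemma \ref{lem:cusps} then gives
\[
I_Y(F_k,F'_k)=\sum_\alpha\omega(\alpha)\,b_k(\alpha_0)\,b'_k(\alpha_0)\,\mathcal Q_k(4\pi\alpha Y).
\]

We have $\mathcal Q_k(v)\leq2^{k-1}\exp(-v/2)$. So $\mathcal Q_k(4\pi\alpha Y)\leq\exp(-4\alpha)$ for $\alpha>k$. As $b_k(m)$ and $b'_k(m)$ are $O(km)$, the terms with $\alpha>k$ have sum $o(1)$.

If $\alpha\leq k$, then $\alpha_0\leq Nk$. In these terms, substitute $b_k=(k-1)\beta+r_k$, and likewise for $b'_k$. By \eqref{eqn:goodk} and the Cauchy--Schwarz inequality, the terms involving $r_k$ or $r'_k$ have sum $o(k^2)$. Finally, $0\leq\mathcal Q_k\leq1$, and $\mathcal Q_k(v)\to1$ for fixed $v$. By dominated convergence,
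\begin{equation}\label{eqn:limit}
\frac{I_Y(F_k,F'_k)}{(k-1)^2}\longrightarrow C_0\sum_m\beta(m)\beta'(m).
\end{equation}
The same argument applies to the pairs $(F_k,F_k)$ and $(F'_k,F'_k)$. In each case, the limit does not depend on $Y$.

The standard fundamental domain of $\SL_2(\ZZ)$ contains the region $|x|\leq1/2$, $y\geq1$, and is contained in the region $|x|\leq1/2$, $y\geq\sqrt3/2$. Put $J=I_{\sqrt3/2}-I_1$. The Cauchy--Schwarz inequality gives
\[
|\langle F_k,F'_k\rangle-I_1(F_k,F'_k)|^2\leq J(F_k,F_k)\,J(F'_k,F'_k)=o(k^4).
\]
Since $\langle F_k,F'_k\rangle=0$, the limit in \eqref{eqn:limit} is zero.
\end{proof}

\subsection{Absence of further invariants}

We can now prove the main result.

\begin{theoremA}\label{thm:A}
Let $p$ be a prime, and let $S$ be a finite, non-empty set of primes not containing $p$. For $q\in S$, let $\sigma_q$ be an irreducible square-integrable representation of $\GL_2(\QQ_q)$ with trivial central character. Let $\cN$ be the set of newforms, of all weights, with trivial character, unramified outside $S$, and with local components $\sigma_q$ at $S$. Then every function $\eps$ satisfying conditions \textup{(An)}, \textup{(Tw)}, and \textup{(Gal)} of section \ref{sec:conditions} is constant on $\cN$.
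\end{theoremA}
\begin{proof}
Let $\Omega=\prod_{\ell\notin S}[-2,2]$, equipped with the product $\nu$ of the Sato--Tate measures. For $m$ prime to $N$, put $X_m(x)=\prod_\ell P_{v_\ell(m)+2}(x_\ell,1)$. These functions form an orthonormal basis of $L^2(\Omega,\nu)$. By Deligne's bound, each $f\in\cN$ defines a point $x_f=(\lambda_f(\ell))_\ell$ of $\Omega$, and the Hecke relations say that $\lambda_f(m)=X_m(x_f)$.

By proposition \ref{prop:coeffs}(b), the series
\[
g=\sum_m\beta(m)X_m,\qquad g'=\sum_m\beta'(m)X_m
\]
converge in $L^2(\Omega,\nu)$. For a polynomial $P$ in finitely many coordinates,
\[
\int Pg\,d\nu=\lim_{k\text{ even}}\frac1{k-1}\sum_{f\in\cN_k}\eps(f)P(x_f).
\]
This is non-negative whenever $P\geq0$ on $\Omega$. By the Stone--Weierstrass theorem, $g\geq0$ almost everywhere, and likewise for $g'$. Proposition \ref{prop:orthogonal} says that $\int gg'\,d\nu=0$. Hence the sets $\{g\neq0\}$ and $\{g'\neq0\}$ are disjoint, up to a null set.

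We claim that each of these sets has measure $0$ or $1$. Fix a prime $\ell\notin S$, and write $x=(x_\ell,y)$. Then
\[
g=\sum_{i\geq0}P_{i+2}(x_\ell,1)\,g_i(y),\qquad\text{where }g_i=\sum_{\ell\nmid m}\beta(\ell^im)X_m.
\]
By proposition \ref{prop:coeffs}(b), we have $\|g_i\|_{L^2}\ll\ell^{-i/2}$. So $\sum_i\ell^{i/4}|g_i(y)|$ is finite for almost all $y$. On a sufficiently small complex neighbourhood of $[-2,2]$, we have $P_{i+2}(x_\ell,1)\ll\ell^{i/4}$. Thus, for almost all $y$, the series defines an analytic function of $x_\ell$ on this neighbourhood. Such a function either vanishes identically or has finitely many zeroes in $[-2,2]$.

The characteristic function of $\{g\neq0\}$ therefore agrees almost everywhere with a function of $y$ alone. So it is orthogonal to every $X_m$ with $\ell\mid m$. This holds for each $\ell$, so it is constant almost everywhere. The same applies to $g'$, and the claim follows.

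Consequently, $g=0$ or $g'=0$. After replacing $\eps$ by $1-\eps$ if necessary, we may assume that $\beta=0$. It remains to show that $\eps$ vanishes on all of $\cN$.

For even $k\geq4$, the number $r_k(1)=b_k(1)$ counts the $f\in\cN_k$ with $\eps(f)=1$. For odd $k$, it is zero. By proposition \ref{prop:coeffs}(c), the non-negative sequence $(r_k(1))_{k\geq3}$ is bounded and has mean value zero. So its square also has mean value zero. A trigonometric polynomial with this property is identically zero. Hence $\eps$ vanishes on $\cN_k$ for all $k\geq4$.

It follows that $r_k(m)=0$ for all $m$ and all $k\geq3$, and then also for $k=2$, again by (c). By proposition \ref{prop:coeffs}(a), the function $m\mapsto\sum_{f\in\cN_2}\eps(f)a_m(f)$ is a linear combination of the functions $\eta(m)\deg(m)$ on the integers prime to $N$. Distinct systems of Hecke eigenvalues are linearly independent, so $\eps$ vanishes on $\cN_2$ as well.
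\end{proof}

\subsection{Relation to congruences between newforms}

Applying theorem \ref{thm:A} to the functions of lemma \ref{lem:residual} gives a statement in classical terms.

\begin{theoremA}\label{thm:B}
Let $p$, $S$, and the $\sigma_q$ be as in theorem \ref{thm:A}, and let $\cN\subseteq\cF$ be as in definition \ref{def:families}.
\begin{enumerate}
\item Let $\cR$ be a set of isomorphism classes of two-dimensional semisimple mod $p$ Galois representations, stable under twisting by $\ol\chi_p$. Suppose $\cR$ contains $\ol\rho_f$ for some, but not all, $f\in\cN$. Then, for some $r\geq0$, infinitely many $f\in\cF$ of level dividing $Np^r$ have $\ol\rho_f\in\cR$ and have a Galois conjugate $f^\tau$ with $\ol\rho_{f^\tau}\notin\cR$.
\item For any $f,g\in\cN$, there is a finite sequence $f=f_0,f_1,\dots,f_s=g$ in $\cF$ such that, for each $i$, either $f_{i+1}$ is a Galois conjugate of $f_i$, or $\ol\rho_{f_{i+1}}$ is a twist of $\ol\rho_{f_i}$ by a power of $\ol\chi_p$.
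\end{enumerate}
\end{theoremA}
\begin{proof}
In (a), the function $\eps$ attached to $\cR$ by lemma \ref{lem:residual} satisfies (An) and (Tw), and is not constant on $\cN$. By theorem \ref{thm:A}, it does not satisfy (Gal). So, for some $r$, infinitely many Galois orbits in $\cF$ of level dividing $Np^r$ contain both a form with $\eps=1$ and a form with $\eps=0$.

For (b), let $\Sigma$ be the set of forms in $\cF$ that can be reached from $f$ by such a sequence. Let $\cR$ consist of the representations $\ol\rho_{f'}\otimes\ol\chi_p^{\,j}$ with $f'\in\Sigma$ and $j\in\ZZ$. A form $f'\in\cF$ has $\ol\rho_{f'}\in\cR$ if and only if it lies in $\Sigma$, and $\Sigma$ is stable under Galois conjugation. The conclusion of (a) therefore fails for $\cR$. As $\ol\rho_f\in\cR$, we must have $\cN\subseteq\Sigma$.
\end{proof}

\begin{remark}
Part (a) applies, for instance, to the set of reducible representations, and to the set of representations that are irreducible on a decomposition group at $p$. Suppose one of these properties holds for some forms in $\cN$ and fails for others. Then infinitely many newforms in $\cF$ of bounded level have the property at one prime above $p$ of their coefficient field, and lack it at another.
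\end{remark}

\end{document}
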